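\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\co}{\mathcal O}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Universal forms beyond the fourth root]{Universal quadratic forms beyond the fourth root of the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every universal quadratic form, classical or not, over a real quadratic field of class number one and discriminant $\Delta$ has $\gg\Delta^{9/35-\varepsilon}$ variables. The same bound holds for an explicit infinite family of quadratic orders. Earlier lower bounds for general forms stop at the exponent $1/4$.
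\end{abstract}

\maketitle

\section{Introduction}

By theorems of Lagrange and Maass, four squares represent every positive rational integer and three squares represent every totally positive integer of $\Q(\sqrt5)$. A totally positive definite form with this property is called \textit{universal}. The basic problem about such forms is to determine how their least rank $m(K)$ depends on the totally real field $K$. We allow non-free lattices in the definition of $m(K)$, and we do not require them to be \textit{classical}, i.e., to have even cross coefficients.

Small ranks do occur. Kim \cite{Ki} found infinitely many real quadratic fields with $m(K)\leq 8$, although $m(K)=3$ happens only finitely often, as Kala, Kominers, Oller, and Yatsyna \cite{KKOY} have recently proved. That the rank is unbounded over real quadratic fields was shown by Blomer and Kala \cite{BK1} for classical forms and by Kala \cite{Ka} in general. Both papers use elements of small norm which can be represented only by pairwise orthogonal vectors.

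The true size of $m(K)$ is not known. For a real quadratic field of discriminant $\Delta$, Blomer and Kala \cite{BK2} proved $m(K)\ll\Delta^{1/2}(\log\Delta)^2$. The strongest lower bounds come from Yatsyna's method \cite{Ya1} of counting minimal vectors of a trace form; see also \cite{KT,KYZ}. When $K$ has a unit of norm $-1$, it gives the exponent $1/2$ for classical forms. For general forms it gives only $m(K)\gg\Delta^{1/4}$, because a root system of rank $r$ can have about $r^2$ roots. The recent bounds of Oller \cite{Ol} and Yatsyna \cite{Ya2} in higher degrees stop at the same exponent. We go past it.

\begin{theorem}\label{main}
Let $\varepsilon>0$, and let $K$ be a real quadratic field of discriminant $\Delta$ and class number $h$.

a) If $h=1$, then $m(K)\gg_\varepsilon\Delta^{9/35-\varepsilon}$.

b) If $h\leq\Delta^{1/50}$, then $m(K)\gg_\varepsilon\Delta^{9/35-\varepsilon}h^{-36/35}$.

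c) Every universal lattice over the order $\Z\bigl[5^k\frac{1+\sqrt5}2\bigr]$ of discriminant $\Delta_k=5^{2k+1}$ has rank $\gg_\varepsilon\Delta_k^{9/35-\varepsilon}$.
\end{theorem}

Here $\frac9{35}=\frac14+\frac1{140}$. Part b) passes the exponent $1/4$ whenever $h\leq\Delta^{1/145}$, which is expected for almost all $K$. It uses the zero-free half-plane for Dirichlet $L$-functions from the preprint \cite{OAI}; nothing else in the paper depends on that result. It is not known that infinitely many fields have so small a class number, and this is the reason for including part c).

The exponent $1/4$ is a real threshold. As we explain at the end, $m(K)\ll s\Delta^{1/4}$, where $s$ is the period length of the continued fraction attached to $K$. To pass it, one has to show that many different parts of the period require different variables. This is the content of our main estimate.

\begin{theorem}\label{independence}
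Let $\co$ be a real quadratic order of discriminant $\Delta$, let $X\geq\Delta^{1/4}$, and put $Y=X^2/\sqrt\Delta$. Let $\alpha_1,\dots,\alpha_M\in\co$ be totally positive elements of norm at most $X$ such that $N(\alpha_i)N(\alpha_j)$ is not a square for $i\neq j$. If a totally positive $\co$-lattice of rank $r$ represents all of them, then
$$M\ll_\varepsilon\Delta^\varepsilon\left(r+Y^{18}+X^{3/4}Y^{13/4}\right).$$
\end{theorem}

For norms below $\frac12\Delta^{1/4}$ the representing vectors are pairwise orthogonal, as in \cite{Ka}. For larger norms they need not be, and we study the graph of non-orthogonal pairs instead. Common neighbours of three vertices give small integral zeros of a trilinear form of discriminant $\Delta$, a cube in the sense of Bhargava \cite{Bh}. As in the determinant method (cf.\ \cite{HB}), sufficiently many small zeros nearly determine the form, and so few vertices occur in such configurations. A lemma on positive semidefinite matrices turns this into a bound for the rank, losing only logarithms.

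We expect that $m(K)=\Delta^{1/2+o(1)}$ when $h=\Delta^{o(1)}$. Our method falls well short of this, and the question remains open.

\section{Universal forms}

Let $K\subset\mathbb R$ be a real quadratic field with conjugation $z\mapsto z'$ and norm $N(z)=zz'$. Let $\co=\Z[\omega]$, $\omega=\frac{\Delta+\sqrt\Delta}2$, be its order of conductor $f$ and discriminant $\Delta$. We write $z\preceq w$ if $z\leq w$ and $z'\leq w'$. Put
$$[z]=\frac{z-z'}{\sqrt\Delta}.$$
Then $[\co]=\Z$, and $[z'w]$ is the determinant of $z,w$ in the basis $1,\omega$. For $z,w\in K^\times$ we write $z\sim w$ if $z/w\in\Q$, that is, if $[z'w]=0$. In this case $N(z)N(w)$ is a square.

A \textit{totally positive $\co$-lattice} of rank $r$ is a finitely generated $\co$-module $L$ spanning an $r$-dimensional $K$-vector space, with a totally positive definite quadratic form $Q$ such that $Q(L)\subset\co$. It is \textit{universal} if $Q(L)$ contains all totally positive elements of $\co$.

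We write $A\la B$ if $A\ll_\varepsilon\Delta^\varepsilon B$ for every $\varepsilon>0$. Until the end of Section \ref{cubes}, all other implied constants are absolute and we are in the situation of Theorem \ref{independence}. The norms $N(\alpha_i)$ are distinct, and so $M\leq X=\Delta^{1/4}Y^{1/2}$. If $Y>\Delta^{1/70}$, then $X<Y^{18}$ and there is nothing to prove. Hence we assume that
\begin{equation}\label{range}
1\leq Y\leq\Delta^{1/70}
\end{equation}
and that $\Delta$ is large.

Choose $v_i\in L$ with $Q(v_i)=\alpha_i$ and let $c_{ij}=Q(v_i+v_j)-Q(v_i)-Q(v_j)\in\co$. Then $c_{ii}=2\alpha_i$, and the Cauchy--Schwarz inequality in both embeddings gives
\begin{equation}\label{cauchy}
c_{ij}^2\preceq4\alpha_i\alpha_j.
\end{equation}
The real matrix with entries
\begin{equation}\label{gram}
g_{ij}=\frac{c_{ij}}{2\sqrt{\alpha_i\alpha_j}}
\end{equation}
is positive semidefinite, has rank at most $r$, and has $g_{ii}=1$. If $c_{ij}\neq0$, then $|c_{ij}|\geq1/|c_{ij}'|$, and so $|g_{ij}|\geq1/(4X)$ by \eqref{cauchy}.

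To a symmetric matrix $(g_{ij})$ we attach the graph in which $i\neq j$ are adjacent when $g_{ij}\neq0$. Rosenfeld \cite{Ro} proved that a positive semidefinite $M\times M$ matrix with unit diagonal and triangle-free graph has rank at least $M/2$; other forbidden subgraphs are treated in \cite{Pu,BLS}. We need a version which tolerates many triangles. The use of the third moment of the eigenvalues is taken from this earlier work.

\begin{prop}\label{rank}
Let $t,\ell\geq1$, and let $G=(g_{ij})$ be a real positive semidefinite $M\times M$ matrix with unit diagonal whose nonzero entries satisfy $|g_{ij}|>2^{-\ell}$. Assume that for every vertex $i$ and all sets $I,J$ of neighbours of $i$, the number of adjacent pairs in $I\times J$ is at most
\begin{equation}\label{sparse}
t|I|+|J|\sqrt{t|I|}.
\end{equation}
Then $\rank G\gg M/(t\ell^6)$.
\end{prop}

\begin{proof}
For sets of vertices $A,B$ let $W(A,B)=\sum_{i\in A,j\in B}g_{ij}^2$. Let $\tau$ be the maximum of $W(A,A)/|A|$ over nonempty sets, and let $A$ attain it. Since
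$$\rank G\geq\frac{(\tr G)^2}{\tr G^2}\geq\frac M\tau,$$
it suffices to prove $\tau\ll t\ell^6$.

We first remove the heavy rows. Let $B$ be the set of $i\in A$ with $W(\{i\},A)>4\tau$. The matrix $(g_{ij}^2)$ is positive semidefinite by Schur's product theorem, and so
$$4\tau|B|\leq W(B,A)\leq\sqrt{W(A,A)W(B,B)}\leq\tau\sqrt{|A||B|}.$$
Thus $|B|\leq|A|/16$ and $W(B,A)\leq\tau|A|/4$. Let $H$ be the principal submatrix on $C=A\setminus B$. We have $\tr H=|C|$ and
$$\tr H^2=W(C,C)\geq W(A,A)-2W(B,A)\geq\tau|C|/2.$$
The eigenvalues of $H$ are nonnegative, whence
\begin{equation}\label{third}
\tr H^3\geq\frac{(\tr H^2)^2}{\tr H}\geq\frac{\tau^2|C|}4.
\end{equation}

In $\tr H^3=\sum g_{ij}g_{jk}g_{ki}$, the terms with a repeated index contribute at most $3\tr H^2\leq3\tau|C|$. The others come from triangles, each counted six times. Label every triangle so that $|g_{ik}|\geq|g_{jk}|\geq|g_{ij}|$. Fix $i\in C$ and powers of two $x\geq y\geq z$, and consider the triangles with
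$$|g_{ik}|\in(x/2,x],\qquad|g_{jk}|\in(y/2,y],\qquad|g_{ij}|\in(z/2,z].$$
The squares of the entries in a row of $H$ sum to at most $4\tau$. Hence the possible $k$ form a set $J$ with $|J|\leq16\tau/x^2$, the possible $j$ form a set $I$ with $|I|\leq16\tau/z^2$, and each $k$ allows at most $16\tau/y^2$ values of $j$. Using also \eqref{sparse}, we see that these triangles contribute
\begin{align*}
&\ll xyz\min\left(\frac{t\tau}{z^2}+\frac{t^{1/2}\tau^{3/2}}{x^2z},\ \frac{\tau^2}{x^2y^2}\right)\\
&\leq\frac yx\,t^{1/2}\tau^{3/2}+\min\left(\frac{t\tau xy}z,\ \frac{\tau^2z}{xy}\right)\leq2t^{1/2}\tau^{3/2},
\end{align*}
where we bounded the last minimum by the geometric mean. There are $O(\ell^3)$ choices of $x,y,z$. Thus \eqref{third} gives $\tau^2\ll\tau+\ell^3t^{1/2}\tau^{3/2}$, and $\tau\ll t\ell^6$ follows.
\end{proof}

\section{Elements of small norm}

We now study the graph of the matrix \eqref{gram}. By a \textit{box} we mean a set
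$$\{z\in K:|z|\leq U,\ |z'|\leq V\}\quad\text{with}\quad UV\leq32X^2.$$
It is \textit{regular} if it contains nonzero $z,w\in\co$ with $z\not\sim w$. Every nonzero $z\in\co$ is uniquely $ez_0$, where $e\in\mathbb N$ and $z_0$ is a primitive vector of the group $\co$. We call $e$ the \textit{content} of $z$.

\begin{lemma}\label{box}
A regular box contains a $\Z$-basis of $\co$ with the following property. There are $Y_1,Y_2\geq2$ with $Y_1Y_2\leq256Y$ such that the coordinates of each element of $\co$ in the box satisfy $|x_1|\leq Y_1$ and $|x_2|\leq Y_2$. In particular, there are $O(Y)$ such elements, and the nonzero ones have content at most $128Y$.
\end{lemma}

\begin{proof}
Embed $\co$ in $\mathbb R^2$ as a lattice of covolume $\sqrt\Delta$. Its successive minima with respect to the box satisfy $\lambda_1\leq\lambda_2\leq1$, and in dimension two they are attained by a basis $b_1,b_2$. Minkowski's second theorem gives $\frac12\sqrt\Delta\leq\lambda_1\lambda_2UV\leq\sqrt\Delta$. If $z=x_1b_1+x_2b_2$ lies in the box, then
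$$|x_1|=|[z'b_2]|\leq2\lambda_2UV/\sqrt\Delta\leq2/\lambda_1,$$
and likewise $|x_2|\leq2/\lambda_2$. Take $Y_\nu=2/\lambda_\nu$.
\end{proof}

For a nonzero integer $n$, let $n^*$ be its largest positive divisor coprime to $f$; for the maximal order this is just $|n|$. Call an edge $\{i,j\}$ \textit{small} if
$$N(c_{ij})^*\leq N_0:=2^{31}X^{1/2}Y^{9/2}.$$

\begin{lemma}\label{small}
The number of small edges is $\la X^{3/4}Y^{13/4}$.
\end{lemma}

\begin{proof}
Fix a nonzero $c\in\co$ and consider the edges with $c_{ij}=cu$ for some $u\in\co^\times$. Put $\beta=\alpha_i\alpha_j/u^2\in\co$. Then $c^2\preceq4\beta$ and $N(\beta)\leq X^2$, and so $1/4\leq\beta/c^2\leq4X^2$. If $2^k\leq\beta/c^2<2^{k+1}$, then both $\beta$ and $c^2$ lie in the box with $U=2^{k+3}c^2$ and $V=4X^2/(2^kc^2)$. This box is regular, since $N(\beta)$ is not a square. By Lemma \ref{box} there are $O(Y\log X)$ possibilities for $\beta$. Each of them comes from $\la1$ edges, as $N(\beta)=N(\alpha_i)N(\alpha_j)$ and the norms are distinct. Thus every ideal of $\co$ equals $c_{ij}\co$ for $\la Y$ edges.

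The ideals of index $n$ in $\co$ have the form $e\bigl(a\Z+\frac{b+\sqrt\Delta}2\Z\bigr)$, where $n=e^2a$, the integer $b$ is taken modulo $2a$, and $b^2\equiv\Delta\pmod{4a}$. Modulo a prime power $p^k$, this congruence has at most $4p^{\lfloor\nu/2\rfloor}$ solutions, where $p^\nu=\gcd(p^k,\Delta)$. If $p\nmid f$, then $\nu\leq1$ for odd $p$ and $\nu\leq3$ for $p=2$. Writing $n=n^*n_f$, we get $\la\sqrt{n_f}$ ideals of each index $n\leq4X$.

For a small edge, the index $n=|N(c_{ij})|$ satisfies $n^*\leq\min(N_0,4X/n_f)$. There are $\la1$ integers $n_f\leq4X$ composed of primes dividing $f$, and each accounts for
$$\la\sqrt{n_f}\min(N_0,4X/n_f)\leq\sqrt{4XN_0}\ll X^{3/4}Y^{9/4}$$
ideals. Multiplying by $Y$ gives the claim.
\end{proof}

We delete the endpoints of all small edges. Until the end of Section \ref{cubes}, all indices refer to the remaining vertices.

\begin{lemma}\label{divisor}
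Fix a vertex $i$ and a nonzero $\gamma\in\co_K$ with $|N(\gamma)|\leq\Delta^{O(1)}$. There are $\la1$ neighbours $j$ of $i$ such that $c_{ij}$ divides $E\gamma$ in $\co_K$ for some positive integer $E\leq2^{14}Y^2$.
\end{lemma}

\begin{proof}
The ideal $\mathfrak e=c_{ij}\co_K+\gamma\co_K$ divides $\gamma$, so it takes $\la1$ values. We show that it determines $j$. Since $c_{ij}$ divides $E\mathfrak e$ and the edge $\{i,j\}$ is not small,
$$N(\mathfrak e)^*\geq N(c_{ij})^*/E^2>8\sqrt{XY}.$$
Assume that $j\neq l$ give the same $\mathfrak e$, and put $z=c_{ij}^2\alpha_j'$ and $w=c_{il}^2\alpha_l'$. These elements are totally positive and $\preceq4X\alpha_i$ by \eqref{cauchy}. Hence
$$|[z'w]|\leq16X^2N(\alpha_i)/\sqrt\Delta\leq16XY.$$
Moreover $[z'w]\neq0$, as $N(z)N(w)$ is not a square. But $z,w\in\mathfrak e^2$, so $z'w\in N(\mathfrak e)^2\co_K$ and $N(\mathfrak e)^2$ divides $f[z'w]$. Thus the integer $[z'w]$ is divisible by $(N(\mathfrak e)^*)^2>64XY$, a contradiction.
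\end{proof}

Say that $j$ is \textit{linked} to $i$ if $c_{ij}\neq0$, i.e., if $j$ is $i$ or a neighbour of $i$. For $i\neq k$ and $j$ linked to both, define
$$z_{ik}(j)=c_{ij}c_{kj}'.$$
By \eqref{cauchy}, all these elements lie in one box, which does not depend on $j$:
$$|z|\leq4\sqrt{X\alpha_i\alpha_k'},\qquad|z'|\leq4\sqrt{X\alpha_i'\alpha_k}.$$
We call the pair $i,k$ \textit{regular} if this box is regular. Interchanging $i$ and $k$ conjugates the box, so the notion is symmetric. Every adjacent pair is regular, because $z_{ik}(i)=2\alpha_ic_{ik}'$ and $z_{ik}(k)=2c_{ik}\alpha_k'$ have norms whose product is not a square.

\begin{lemma}\label{relations}
a) Let $i,k$ be a regular pair and $\xi\in K^\times$. Then $z_{ik}(j)\sim\xi$ for $\la1$ indices $j$ linked to $i$ and $k$.

b) Let $i,k,l$ be pairwise regular. Then every nonzero $\Q$-bilinear form $K\times K\to\Q$ vanishes at $(z_{ik}(j),z_{il}(j))$ for $\la1$ indices $j$ linked to $i$, $k$, and $l$.
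\end{lemma}

\begin{proof}
a) The elements in question are $\pm ez_0$ for a fixed primitive $z_0$, and $e\leq128Y$ by Lemma \ref{box}. As $c_{ij}$ divides $z_{ik}(j)$, Lemma \ref{divisor} applies with $\gamma=z_0$.

b) The form is $(z,w)\mapsto[g(z)'w]$ for a nonzero $\Q$-linear map $g:K\to K$. Let $S$ be the set of indices at which it vanishes, so that
\begin{equation}\label{linear}
g(z_{ik}(j))\in\Q\,z_{il}(j)\quad\text{for }j\in S.
\end{equation}
Take the bases $b_1,b_2$ and $d_1,d_2$ given by Lemma \ref{box} for the pairs $i,k$ and $i,l$. In these bases, \eqref{linear} is a homogeneous linear system for the four matrix entries of $g$, with integer coefficients $O(Y^2)$. Replacing $g$ by another nonzero solution, we may assume that its entries are integers of size $O(Y^6)$. The coordinates of $z$ are $\pm[z'b_2]$ and $\pm[z'b_1]$, and so
$$\sqrt\Delta\,g(z)=uz+vz'\quad\text{with }u,v\in\co.$$
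Here $v$ is a combination of the products $b_\mu d_\nu$ with coefficients $O(Y^6)$, whence $|N(v)|\ll Y^{12}X^4$.

If $v=0$, then \eqref{linear} gives $z_{lk}(j)\sim z_{ik}(j)/z_{il}(j)\sim\sqrt\Delta/u$, and part a) applies.

Let $v\neq0$ and $j\in S$. Write $z_{ik}(j)=e_1z_0$ and $z_{il}(j)=e_2w_0$ with $z_0,w_0$ primitive and $e_1,e_2\leq128Y$. Both elements are divisible by $c_{ij}$, and $g(z_0)\in\Z w_0$. Therefore $c_{ij}$ divides $e_1e_2z_0$ and $e_1e_2(uz_0+vz_0')$, and hence also $e_1e_2vz_0'$. If $z_0=x+y\omega$, then
$$z_0-z_0'=y\sqrt\Delta,\qquad\omega z_0'-\omega'z_0=x\sqrt\Delta.$$
Since $\gcd(x,y)=1$, the ideal generated by $z_0$ and $z_0'$ contains $\sqrt\Delta$. Thus $c_{ij}$ divides $e_1e_2v\sqrt\Delta$, and Lemma \ref{divisor} applies with $\gamma=v\sqrt\Delta$.
\end{proof}

From now on, $t$ is the least positive integer which bounds all the counts in Lemma \ref{relations}. The estimates are uniform, so $t\la1$.

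\section{Cubes}\label{cubes}

A \textit{cube} is a trilinear form $A(p,q,r)$ on $\Q^2\times\Q^2\times\Q^2$; in this section $r$ denotes its third variable. Following \cite{Bh}, we let $\disc A$ be the discriminant of the binary quadratic form $p\mapsto\det A(p,\cdot,\cdot)$. Use the affine coordinates $x=p_1/p_0$, $y=q_1/q_0$, $z=r_1/r_0$ and write
$$A=a+b_1x+b_2y+b_3z+c_1yz+c_2zx+c_3xy+dxyz.$$
Then
\begin{equation}\label{disc}
\disc A=(ad+b_1c_1-b_2c_2-b_3c_3)^2-4(ac_1-b_2b_3)(b_1d-c_2c_3).
\end{equation}
A change of basis in one of the three planes multiplies $\disc A$ by the square of its determinant.

A \textit{point} is a triple $(p,q,r)$ of nonzero vectors in $\Q^2$. A finite family of points is \textit{scattered} if it has more than $6t$ members and every nonzero rational bilinear form in two of the three variables vanishes on at most $t$ of them. A nonzero linear form in one variable then also vanishes on at most $t$ members.

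\begin{lemma}\label{pencil}
Let $\Lambda$ be the space of cubes vanishing on a scattered family.

a) We have $\dim\Lambda\leq2$.

b) If $A,W\in\Lambda$, $W\neq0$, and $\disc A$ is not a square in $\Q$, then the polynomial $\disc(A+\mu W)$ in $\mu$ is not constant.
\end{lemma}

\begin{proof}
Call a nonzero cube reducible if it is the product of a linear form in one variable and a bilinear form in the other two. Such a cube vanishes on at most $2t$ members, so it does not lie in $\Lambda$.

a) Assume that $A_1,A_2,A_3\in\Lambda$ are linearly independent. For each nonzero $r\in\Q^2$, the bilinear forms $A_\nu(\cdot,\cdot,r)$ are independent too, as otherwise $\Lambda$ would contain a reducible cube. Their common kernel in $\Q^2\otimes\Q^2$ is therefore spanned by the vector $\kappa(r)$ of signed $3\times3$ minors, which we view as a $2\times2$ matrix of cubic forms in $r$.

For every member $(p,q,r)$, the matrix $\kappa(r)$ is a nonzero multiple of $p\otimes q$. The members have more than six different directions $r$, and so the sextic form $\det\kappa(r)$ is identically zero. By unique factorization, $\kappa(r)=P(r)\otimes R(r)$, where $P$ and $R$ are vectors of forms whose degrees add up to $3$. One of them, say $P$, has degree at most $1$. Then $\det(p,P(r))$ is a nonzero linear or bilinear form vanishing on the whole family, a contradiction.

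b) Assume that the polynomial is constant. Its coefficient of $\mu^4$ gives $\disc W=0$. The quadratic form $\det W(p,\cdot,\cdot)$ is nonzero, since a linear space of singular $2\times2$ matrices has a common left or right kernel, which would make $W$ reducible. In a suitable rational basis it is thus a nonzero multiple of $p_0^2$.

Write $W=p_0W_0(q,r)+p_1W_1(q,r)$. Then $W_0$ is nondegenerate, and $W_1$ is degenerate and nonzero. We may assume $W_1=q_0r_0$. As $p_0p_1$ does not occur in $\det W(p,\cdot,\cdot)$, the monomial $q_1r_1$ does not occur in $W_0$. Changing $q_1$ and $r_1$, we arrange $W_0=q_1r_0+q_0r_1$, that is, $W=x+y+z$.

By \eqref{disc}, the coefficient of $\mu^3$ is $4d$, so $d=0$. If $c_1c_2c_3=0$, then \eqref{disc} is a square. Hence the quadratic part of $A$ is nondegenerate, and after a translation we have
$$A=a+c_1yz+c_2zx+c_3xy,\qquad W=e+x+y+z.$$
The coefficients of $\mu$ and $\mu^2$ now give $e=0$ and $(c_1-c_2-c_3)^2=4c_2c_3$. Substituting $x=-y-z$, we find that on $W=0$ we have $A=a-c_3(y+\theta z)^2$ for some $\theta\in\Q$. So $y+\theta z$ takes at most two values on the members with $p_0q_0r_0\neq0$. Each value is a nonzero bilinear relation between $q$ and $r$. The family thus has at most $2t+3t$ members, a contradiction.
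\end{proof}

We shall also use the following standard bound for Thue equations.

\begin{lemma}\label{thue}
Let $F$ be a nonzero binary quartic form with integer coefficients of size $\Delta^{O(1)}$ which has two non-proportional linear factors over $\mathbb C$. Then $F(x,y)=\Delta$ has $\la1$ integer solutions of size $\Delta^{O(1)}$.
\end{lemma}

\begin{proof}
After a bounded unimodular substitution, $a=F(1,0)\neq0$. Let $\theta_1\neq\theta_2$ be roots of $F(x,1)$. The algebraic integer $\xi_\nu=a(x-\theta_\nu y)\in\Q(\theta_\nu)$ divides $a^3\Delta$, so it generates one of $\la1$ ideals. Two values of $\xi_\nu$ generating the same ideal differ by a unit of logarithmic height $O(\log\Delta)$. In a field of degree at most $4$ there are $O((\log\Delta)^3)$ such units, because the number of roots of unity is bounded and the logarithmic unit lattice has minimum $\gg1$. Finally, $\xi_1$ and $\xi_2$ determine $x$ and $y$.
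\end{proof}

We return to the graph. Call a vertex $i$ \textit{exceptional} if it has distinct neighbours $k,l$ such that the pair $k,l$ is regular and more than $6t$ indices are linked to all of $i,k,l$.

\begin{prop}\label{exceptional}
There are $\la Y^{18}$ exceptional vertices.
\end{prop}

\begin{proof}
Let $i,k,l$ be as in the definition. The pairs $(i,k)$, $(k,l)$, $(l,i)$ are regular, and we identify three copies of $\co$ with $\Z^2$ by the corresponding bases from Lemma \ref{box}. Every $j$ linked to $i,k,l$ gives a point
$$P_j=\bigl(z_{ik}(j),\,z_{kl}(j),\,z_{li}(j)\bigr).$$
Since $z_{ki}(j)=z_{ik}(j)'$ and conjugation is $\Q$-linear, Lemma \ref{relations} b) applies to any two of the three entries. So the family is scattered. Let $\Lambda$ be the space of cubes vanishing on it.

The product of the entries of $P_j$ is the rational number $N(c_{ij}c_{kj}c_{lj})$. Hence $\Lambda$ contains the cube
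$$A(z_1,z_2,z_3)=[z_1z_2z_3].$$
Its coefficients are integers of size $O(X^3)$, as the bases lie in the three boxes. They are coprime, as $A(1,1,\omega)=1$. The bilinear form $[z_2z_3]$ is unimodular on $\co$, and therefore
\begin{equation}\label{norm}
\det A(z_1,\cdot,\cdot)=\pm N(z_1),\qquad\disc A=\Delta.
\end{equation}

We claim that $\dim\Lambda=2$. Otherwise $\dim\Lambda=1$ by Lemma \ref{pencil} a), and seven of the points give linearly independent tensors $T_1,\dots,T_7\in\Z^2\otimes\Z^2\otimes\Z^2$. The cube
$$A_0(p,q,r)=\det(T_1,\dots,T_7,p\otimes q\otimes r)$$
is then a nonzero integer multiple of $A$. By Lemma \ref{box}, a real diagonal substitution of determinant $1$ in each plane makes all coordinates of the points $O(Y^{1/2})$. This does not change the discriminant, and afterwards $A_0$ has coefficients $O(Y^{21/2})$. By \eqref{range},
$$\Delta\leq\disc A_0\ll Y^{42}\leq\Delta^{3/5},$$
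which is false for large $\Delta$.

Thus $\Lambda$ is cut out by six of the points, and we may take $P_i$ to be the first of them. These six points consist of $18$ vectors $(x_1,x_2)\in\Z^2$ with $(1+|x_1|)(1+|x_2|)\ll Y$. There are $\la Y^{18}$ such lists of vectors. It remains to show that a list which occurs leaves $\la1$ possibilities for $i$.

The list determines $\Lambda$. The integral cubes in $\Lambda$ have a basis of size $\Delta^{O(1)}$, in which $A$ has coordinates of size $\Delta^{O(1)}$ and the discriminant is a nonzero binary quartic form $F$. If $F$ were a multiple of the fourth power of a linear form, then this linear form could be taken rational, and a nonzero $W$ in its kernel would contradict Lemma \ref{pencil} b). So Lemma \ref{thue} leaves $\la1$ possibilities for the coefficients of $A$.

By \eqref{norm}, these coefficients and the coordinates of $P_i$ determine
$$|N(z_{ik}(i))|=4N(\alpha_i)|N(c_{ik})|.$$
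This is a positive multiple of $N(\alpha_i)$ not exceeding $16X^2$. Hence there are $\la1$ possibilities for $N(\alpha_i)$, and so for $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{independence}]
Delete the exceptional vertices as well. By Lemma \ref{small} and Proposition \ref{exceptional}, we have removed $\la Y^{18}+X^{3/4}Y^{13/4}$ vertices in all. We verify the hypothesis of Proposition \ref{rank} for those that remain, by the counting argument of K\H ov\'ari, S\'os, and Tur\'an \cite{KST}.

Let $I,J$ be nonempty sets of neighbours of $i$, and let $e$ be the number of adjacent pairs in $I\times J$. By the Cauchy--Schwarz inequality, there are at least $e^2/|I|$ triples $(j,k,l)\in I\times J\times J$ with $j$ adjacent to both $k$ and $l$.

The pair $i,j$ is regular. By Lemma \ref{relations} a), at most $te$ of the triples have $z_{ij}(k)\sim z_{ij}(l)$. For any other triple we have $k\neq l$, and
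$$\frac{z_{kl}(i)}{z_{kl}(j)}\sim\frac{c_{ik}c_{jl}}{c_{il}c_{jk}}\sim\frac{z_{ij}(k)}{z_{ij}(l)}\notin\Q$$
shows that the pair $k,l$ is regular. As $i$ is not exceptional, each such pair allows at most $6t$ values of $j$. Therefore $e^2/|I|\leq te+6t|J|^2$, which gives
$$e\leq t|I|+|J|\sqrt{6t|I|}.$$

Apply Proposition \ref{rank} to the remaining principal submatrix of \eqref{gram}, with $6t$ in place of $t$ and $\ell\ll\log X$. It shows that the number of remaining vertices is $\la\rank L$, as required.
\end{proof}

\section{The construction}

It remains to supply enough elements of small norm.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\co$ be the order in question and $\Delta$ its discriminant, which we may assume to be large. Put $H=h$ in part b) and $H=1$ otherwise. Fix $0<\eta<1/700$ and let
$$Y=\bigl(\Delta^{1/4-\eta}/H\bigr)^{2/35}\geq1,\qquad X=\Delta^{1/4}Y^{1/2}.$$
Then $Y^{18}=\Delta^{-\eta}X/H$. Since $H\leq\Delta^{1/50}$, we also have
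$$X^{3/4}Y^{13/4}\leq H^{23/28}\Delta^{-1/56}\cdot X/H\leq\Delta^{-1/700}X/H.$$
Suppose that the norms $\leq X$ of totally positive elements of $\co$ meet $\ga X/H$ square classes. Then Theorem \ref{independence} shows that every universal lattice has rank
$$\ga X/H=\Delta^{9/35-\eta/35}H^{-36/35},$$
with constants depending also on $\eta$. As $\eta$ is arbitrary, this suffices. We produce the square classes in each case.

a) By Burgess's theorem \cite{Bu}, there is $0<\kappa<1$ such that, with $\theta=0.255$,
$$\sum_{n\leq x}\psi(n)\ll x\,(q^\theta/x)^\kappa$$
for all $x\geq1$ and all primitive quadratic characters $\psi$ of conductor $q>1$. (The theorem is stated for cubefree moduli; a factor $8$ is removed by splitting into residue classes.) We have $X\geq\Delta^{0.256}$, and so $Z=(X/\Delta^\theta)^{1/2}\geq\Delta^{1/2000}$.

Let $\Delta=\Delta_1\Delta_2$ be a factorization into fundamental discriminants with characters $\chi_1,\chi_2$, where $\Delta_2\neq1$ and we allow $\Delta_1=1$. The hyperbola method, with $X$ split as $(|\Delta_1|^\theta Z)(|\Delta_2|^\theta Z)$, gives
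\begin{equation}\label{hyperbola}
\sum_{ab\leq X}\chi_1(a)\chi_2(b)=
\begin{cases}
L(1,\chi_2)X+O(XZ^{-\kappa}\log X)&\text{if }\Delta_1=1,\\
O(XZ^{-\kappa}\log X)&\text{otherwise.}
\end{cases}
\end{equation}
Since $h=1$, the narrow class group has order at most $2$, and its characters are genus characters. Hence the number of ideals of norm $\leq X$ with a totally positive generator is either the first sum in \eqref{hyperbola}, or the average of the first sum and one of the second kind. By Siegel's bound $L(1,\chi_2)\ga1$, this number is $\ga X$. The divisor bound gives $\ga X$ distinct norms.

For any $\delta>0$, only $O(X\Delta^{-\delta})$ integers $\leq X$ have a square factor greater than $\Delta^{2\delta}$. Each square class contains at most $\Delta^\delta$ of the others. So the norms meet $\ga X$ square classes.

b) By \cite{OAI}, no Dirichlet $L$-function vanishes for $\operatorname{Re}s>7/8$. For the character $\chi$ of $K$, the explicit formula then gives
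$$\sum_{p\leq x}\chi(p)\log p\ll x^{7/8}\log^2(\Delta x).$$
As $\sqrt X\geq\Delta^{1/8}$, the number of split primes $p\leq\sqrt X$ is $P\gg\sqrt X/\log X$. Choose a prime ideal above each. There are at most $2h$ narrow classes, so at least $P^2/(2h)-P\gg P^2/h$ ordered pairs $\mathfrak p\neq\mathfrak q$ of these ideals lie in a common class. For each such pair, $\mathfrak p\mathfrak q'$ has a totally positive generator of squarefree norm $pq\leq X$. This gives $\ga X/h$ square classes.

c) Let $K=\Q(\sqrt5)$ and $\varphi=\frac{1+\sqrt5}2$, so that $\co=\Z+5^k\co_K$. The group
$$(\co_K/5^k\co_K)^\times/(\Z/5^k\Z)^\times$$
has order $5^k$. It is generated by $\varphi^2$, because $\varphi^n=F_{n-1}+F_n\varphi$ and the Fibonacci number $F_n$ is divisible by $5^k$ exactly when $n$ is. Every prime $p\equiv\pm1\pmod5$ is the norm of a totally positive element of $\co_K$, and multiplication by a suitable power of $\varphi^2$ moves this element into $\co$. There are $\gg X/\log X$ such primes up to $X$.
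\end{proof}

\

We finish with the upper bound mentioned in the introduction. Let $[u_0,\overline{u_1,\dots,u_s}]$ be the continued fraction of the usual generator $\sqrt D$ or $\frac{1+\sqrt D}2$ of $\co_K$, and let $\beta_i\in\co_K$ be the elements attached to its convergents. Up to squares of units, the indecomposable totally positive integers are
$$\beta_i+n\beta_{i+1}\quad\text{with }i\text{ odd},\ -1\leq i\leq2s-3,\ 0\leq n<u_{i+2},$$
and every totally positive integer is a nonnegative integral combination of two indecomposables \cite{BK2,HK}.

Fix such an $i$, and put $u=u_{i+2}$ and $w=\lfloor u/2\rfloor$. Let $S$ consist of the integers in $[0,w]$ which are at most $\lceil\sqrt u\rceil$ or divisible by $\lceil\sqrt u\rceil$. List the elements of $S\cup(w-S)$ twice each as $n_1,\dots,n_d$. Then $d\ll\sqrt u$, and every $0\leq n<u$ equals $n_\mu+n_\nu$ for some $\mu\neq\nu$. The form
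$$\frac12\sum_{\nu=1}^d(\beta_i+2n_\nu\beta_{i+1})x_\nu^2$$
is totally positive definite, as $0\leq2n_\nu\leq u$. It is integral on the $\co_K$-span of $\{x\in\Z^d:\sum x_\nu\text{ is even}\}$, where it represents all $\beta_i+n\beta_{i+1}$ with $0\leq n<u$. By the four square theorem, eight copies of the orthogonal sum of these lattices over $i$ form a universal lattice. Hence
$$m(K)\ll\sum_{i=1}^s\sqrt{u_i}\ll s\Delta^{1/4}.$$
In particular, an infinite family of \textit{fields} with $m(K)\geq\Delta^{1/4+\delta}$ must have periods of length $\gg\Delta^\delta$. The existence of such long periods for infinitely many fields is an open problem.

\end{document}
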